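\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{>0}}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Branching rules and free field realizations for weak $W(2,2)$-modules}
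\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Radobolja determined which irreducible highest weight modules for the Heisenberg--Virasoro vertex algebra at level zero stay irreducible over its $W(2,2)$-subalgebra. We give a necessary and sufficient condition for every irreducible weak module. In contrast with the highest weight case, the restriction can split, can have any finite length, and can have no irreducible submodule. We also prove that an irreducible weak $W(2,2)$-module embeds in an irreducible Heisenberg--Virasoro module if and only if its depth is even.
\end{abstract}

\maketitle

\section{Introduction}

The Lie algebra $\WW=W(2,2)$ of Zhang and Dong \cite{ZD} and the twisted Heisenberg--Virasoro algebra $\HH$ at level zero both extend the Virasoro algebra by a commutative field. Their highest weight modules are described in \cite{JZ,R} and \cite{Bi}. Fix $c_L\in\C$ and $c=c_{L,I}\neq0$, and put $c_W=-24c^2$. Adamovi\'c and Radobolja \cite{AR1} constructed an embedding of simple vertex algebras
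\[
L^{W(2,2)}(c_L,c_W)\hookrightarrow L^{\HH}(c_L,c).
\]
In \cite[Theorem 1.1]{AR2} they found the branching rule for highest weight modules. The module $L^{\HH}(h,h_I)$ is irreducible over $\WW$ unless $(h,h_I)=(h_{p,r},(1\pm p)c)$ with $p,r\in\N$, where
\[
h_{p,r}=(1-p^2)\frac{c_L-2}{24}+p(p-1)+p\frac{1-r}{2}.
\]
At these weights it is indecomposable of length two. Later work treats logarithmic modules \cite{AR3} and the tensor category of $C_1$-cofinite $\WW$-modules \cite{APRY}.

The two vertex algebras have many more irreducible weak modules. These are the irreducible smooth (or restricted) modules for the two Lie algebras. Families of them, including Whittaker modules, are constructed in \cite{CG,LZ} for $\HH$ and in \cite{CHS} for $\WW$; the classification in \cite{TYZ} concerns nonzero level. To our knowledge, no branching rule is available beyond highest weight modules. In this paper we remove the highest weight hypothesis.

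Let $M$ be an irreducible smooth $\HH$-module, and write $I(0)=(1+\nu)c$ on $M$. The \emph{depth} $m$ of $M$ is the largest $n>0$ such that $I(n)$ is not locally nilpotent, or $0$ if there is no such $n$. Put
\[
M^{\tp}=\{v\in M\mid I(n)v=0\text{ for all }n>m\}.
\]
Depth and top of a $\WW$-module are defined in the same way, using $W(n)$.

If $m>0$, we call $M$ \emph{symmetric} if $M^{\tp}$ has a linear involution which anticommutes with $I(m)$ and commutes with all $W(n)$ and all $L(k)$, $k\geq0$. If $m=0$, we call $M$ \emph{resonant} if either $\nu\in\Z_{<0}$, or $\nu=p\in\N$ and the Schur polynomial $S_p$ is not injective on $M^{\tp}$. Here
\[
\sum_{n\ge0}S_nz^n=\exp\Big(-\sum_{n>0}\frac{I(-n)}{nc}z^n\Big).
\]
We shall attach to each resonant module a subspace $N\subset M$ with three commuting actions: a Weyl algebra $R$ in infinitely many variables, the first Weyl algebra $\DD=\C\langle t,\partial\rangle$, and a Lie algebra $\C K+\C Q$ with $[K,Q]=Q$. Let $F$ be the algebra generated by $R$, $\partial$ and $\theta=t\partial$. We call $a\in\C$ an \emph{exponent} of $N$ if
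\[
v\notin F\partial v+F(\theta-a)v\quad\text{for some }v\in N.
\]

Our main result is the following.

\begin{Theorem}\label{main}
Let $M$ be any irreducible weak $L^{\HH}(c_L,c)$-module, and let $m$ be its depth. Regard $M$ as a $W(2,2)$-module.
\begin{enumerate}
\item If $m=0$ and $M$ is not resonant, then $M$ is irreducible.
\item Let $m>0$ and $0\neq v\in M^{\tp}$. The condition
\begin{equation}\label{test}
v\in U(\WW)W(2m)v
\end{equation}
does not depend on $v$. If it fails, $M$ has no irreducible submodule. If it holds and $M$ is not symmetric, $M$ is irreducible. If it holds and $M$ is symmetric, then $\nu=m$ and $M$ is the direct sum of two non-isomorphic irreducible modules. In particular, $M$ is irreducible whenever $I(m)$ has an eigenvector.
\item Let $M$ be resonant. If $Q\neq0$, then $M$ has infinite length. If $Q=0$, then $K$ is a scalar $-\lambda/2$ and $M$ is indecomposable; it is reducible if and only if both $\lambda$ and $\lambda+1$ are exponents of $N$.
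\end{enumerate}
All these cases occur, and in case $(3)$ every finite length occurs.
\end{Theorem}

For a resonant highest weight module the exponents are the non-negative or the negative integers, which accounts for the two families of weights in \cite{AR2} (Remark~\ref{hw}). In general the criteria are conditions on the module and not a list of parameters. Indeed, by Theorem~\ref{class} a list of the resonant modules would include all irreducible modules over all Weyl algebras.

We also determine exactly which $W(2,2)$-modules are realized in this way.

\begin{Theorem}\label{real}
An irreducible weak $L^{W(2,2)}(c_L,c_W)$-module embeds in an irreducible weak $L^{\HH}(c_L,c)$-module if and only if its depth is even.
\end{Theorem}

Section~\ref{s2} collects facts on smooth modules. Parts (1) and (2) of Theorem~\ref{main} are proved in Section~\ref{s3}, part (3) in Section~\ref{s4}, and Theorem~\ref{real} in Section~\ref{s5}.

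Several of the underlying ideas are known. The embedding is the Miura transformation, and the description of its fibres by Riccati equations is classical (see \cite{F}). The $\sll$ of Section~\ref{s4} is a formal version of the stabilizer of an exceptional Virasoro coadjoint orbit \cite{Wi}, which appears as a little algebra of the BMS group in \cite{BO}. A tensor-categorical relation between $W(2,2)$ and $\sll$ is proved in \cite{APRY}. The passage between $\sll$-modules and $\DD$-modules goes back to Block \cite{Bl}, and our exponents are modelled on roots of $b$-functions. The symmetric case parallels results on weak modules for orbifolds \cite{ALPY}.

\section{Smooth modules for $W(2,2)$ and the Heisenberg--Virasoro algebra}\label{s2}

We replace the central elements by their values. In both algebras the $L(n)$ satisfy the Virasoro relations with central charge $c_L$, and
\begin{align*}
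[L(k),I(n)]&=-nI(k+n)-\delta_{k,-n}(k^2+k)c,&[I(k),I(n)]&=0,\\
[L(k),W(n)]&=(k-n)W(k+n)+\delta_{k,-n}\tfrac{k^3-k}{12}c_W,&[W(k),W(n)]&=0.
\end{align*}
A module is \emph{smooth} if each vector is killed by all generators of large index. All modules for these algebras and their subalgebras are assumed smooth. We use Schur's lemma for irreducible modules of countable dimension without further comment.

Put $u=\frac1{2c}\sum I(n)z^{-n-1}$ and $T=\frac1{4c^2}\sum W(n)z^{-n-2}$. A prime denotes $\partial_z$. By \cite[Theorem 7.1]{AR1}, every $\HH$-module becomes a $\WW$-module through
\begin{equation}\label{miura}
T=u'+u^2,\qquad\text{that is,}\qquad W(n)=\sum_{i\in\Z}I(i)I(n-i)-2c(n+1)I(n).
\end{equation}
With $\xi=z^{k+1}$, the commutation relations read
\begin{equation}\label{rel}
[L(k),u]=(\xi u-\tfrac12\xi')',\qquad [L(k),T]=\Lambda(\xi):=\xi T'+2\xi'T-\tfrac12\xi'''.
\end{equation}

Let $\mathfrak g$ be $\HH$ or $\WW$, and let $A$ be the polynomial algebra in all $I(n)$, respectively all $W(n)$. Let $\PP_{\mathfrak g}$ be the subalgebra spanned by these generators, the centre, and the $L(k)$ with $k\geq0$. For a partition $\alpha$ write $L(-\alpha)=L(-\alpha_1)\cdots L(-\alpha_\ell)$. For $\Sigma\subset\N$, let $U_\Sigma$ be the span of the $L(-\alpha)$ with all parts in $\Sigma$. A $\PP_{\mathfrak g}$-module $Y$ induces a smooth $\mathfrak g$-module
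\[
\Ind Y=U_{\N}\otimes Y.
\]
By the PBW theorem, induction commutes with restriction from $\HH$ to $\WW$.

\begin{Lemma}\label{nil}
On an irreducible $\mathfrak g$-module, each $a\in A$ is injective or locally nilpotent.
\end{Lemma}

\begin{proof}
Since $\ad a$ is locally nilpotent on $U(\mathfrak g)$, the vectors killed by a power of $a$ form a submodule.
\end{proof}

By smoothness, every nonzero $A$-stable subspace meets the top. The next lemma is a form of the standard leading term argument (cf.\ \cite{CG,LPXZ,MZ}).

\begin{Lemma}\label{K}
Let $Y$ be a $\PP_{\mathfrak g}$-submodule of a $\mathfrak g$-module $X$. Let $a_n\in A$, $n\in\Sigma$, satisfy $a_nY=0$ and $[a_n,L(-k)]Y=0$ for $0<k<n$. Assume that each $\kappa_n=[a_n,L(-n)]$ is injective on $Y$.
\begin{enumerate}
\item[(i)] The map $U_\Sigma\otimes Y\to X$ is injective, and $Y$ is the common kernel of the $a_n$ in $U_\Sigma Y$.
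\item[(ii)] Every nonzero $\mathfrak g$-submodule $X'\subset U_\Sigma Y$ meets $Y$. If each $\kappa_n$ maps $X'\cap Y$ onto itself, then $X'=U_\Sigma(X'\cap Y)$.
\item[(iii)] If $X$ is irreducible, $Y\neq0$ and $\Sigma=\N$, then $X=\Ind Y$ and $Y$ is irreducible.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x=\sum L(-\beta)v_\beta$ with $v_\beta\in Y$ not all zero. Among the $\beta$ with $v_\beta\ne0$ and of maximal length $\ell$, choose $\alpha$ of maximal size. Put $a_\alpha=a_{\alpha_1}\cdots a_{\alpha_\ell}$. Commuting with an element of $A$ lowers the number of factors $L(k)$. Hence $a_\alpha$ kills the terms of length less than $\ell$, and it sends a term of length $\ell$ to
\[
\sum_{\pi\in\mathfrak S_\ell}\ \prod_{i}\,[a_{\alpha_i},L(-\beta_{\pi(i)})]\,v_\beta .
\]
A summand vanishes unless $\beta_{\pi(i)}\geq\alpha_i$ for all $i$, and this forces $\beta=\alpha$. So $a_\alpha x$ is a nonzero multiple of $\kappa_{\alpha_1}\cdots\kappa_{\alpha_\ell}v_\alpha$. This proves (i) and the first claim of (ii). Under the extra assumption in (ii), $x\in X'$ implies $v_\alpha\in X'$, and we use induction on the number of terms. Part (iii) follows from (i), since a submodule $Y'\subset Y$ generates $U_{\N}Y'$.
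\end{proof}

We apply the lemma to subspaces of the top, with the following elements:
\begin{equation}\label{table}
\begin{array}{lll}
\HH,\ \text{depth }m>0:& a_n=I(m+n),&\kappa_n=(m+n)I(m),\\
\WW,\ \text{depth }d>0:& a_n=W(d+n),&\kappa_n=(d+2n)W(d),\\
\HH,\ \text{depth }0:& a_n=I(n),&\kappa_n=nc(n+\nu),\\
\WW,\ \text{depth }0:& a_n=W(n),&\kappa_n=2n\big(W(0)-c^2(n^2-1)\big).
\end{array}
\end{equation}

Finally, let $Y$ be a subspace of an $\HH$-module which is stable under all $I(n)$. A \emph{series on $Y$} is an element of $\varprojlim\,(A/\operatorname{Ann}\Gamma)((z))$, where $\Gamma$ runs over the finite subsets of $Y$. Series form a commutative differential ring containing $u$ and $T$. Their coefficients are operators on $Y$ which agree on each finite set with a polynomial in the $I(n)$. A series is invertible if one coefficient is a nonzero scalar and all lower ones are locally nilpotent.

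\section{Non-resonant modules}\label{s3}

We begin with depth zero. Say that an $\HH$-module $M$, not necessarily irreducible, has \emph{type $\nu$} if $I(0)=(1+\nu)c$ and all $I(n)$, $n>0$, are locally nilpotent. Their common kernel is again denoted by $M^{\tp}$.

Put $T_n=W(-n)/4c^2$. On vectors killed by
\begin{equation}\label{Wtop}
W(0)-c^2(\nu^2-1)\qquad\text{and}\qquad W(n),\ n>0,
\end{equation}
we have $T=\frac{\nu^2-1}{4z^2}+\sum_{n>0}T_nz^{n-2}$. For $\nu\notin\Z_{<0}$, the equation $\psi''=T\psi$ has a unique solution
\[
\psi_\nu=z^{(1+\nu)/2}\sum_{n\ge0}b_nz^n,\qquad b_0=1,\quad b_n\in\C[T_1,T_2,\dots].
\]
It is given by $n(n+\nu)b_n=\sum_{k=1}^nT_kb_{n-k}$. For $p\in\N$ we obtain
\begin{equation}\label{sp}
s_p:=\Res_z\psi_p^{-2}\in-p^{-2}T_p+\C[T_1,\dots,T_{p-1}].
\end{equation}

\begin{Lemma}\label{ric}
Let $M$ have type $\nu\notin\Z_{<0}$.
\begin{enumerate}
\item[(i)] On $M^{\tp}$ each $I(-n)$ is a polynomial in $W(-1),\dots,W(-n)$. If $\nu=p\in\N$, then $s_p=S_p$ on $M^{\tp}$.
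\item[(ii)] Suppose that $\nu\notin\N$, or that $\nu=p$ and $S_p$ is injective on $M^{\tp}$. Then every nonzero $\WW$-submodule of $M$ meets $M^{\tp}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) On $M^{\tp}$ formula \eqref{miura} becomes the invertible triangular substitution
\begin{equation}\label{tri0}
W(-n)=2c(n+\nu)I(-n)+\sum_{0<i<n}I(-i)I(i-n),\qquad n>0.
\end{equation}
Moreover $z^{(1+\nu)/2}\exp\big(\sum_{n>0}I(-n)z^n/2cn\big)$ has logarithmic derivative $u$. So it solves $\psi''=T\psi$ and equals $\psi_\nu$.

(ii) By \eqref{miura} the operators \eqref{Wtop} are locally nilpotent. Their common kernel $Y$ therefore meets every nonzero $\WW$-submodule, and it suffices to prove $Y\subset M^{\tp}$. The series $\phi=u-\psi_\nu'/\psi_\nu$ on $Y$ has residue zero and locally nilpotent polar part, and
\[
\phi'+\phi^2+2\phi\,\psi_\nu'/\psi_\nu=0 .
\]
Thus $e=\exp\int\phi$ is an invertible series with $(e'\psi_\nu^2)'=0$. If $\nu\notin\Z$, only non-integral powers of $z$ occur in $e'\psi_\nu^2$, so $e'=0$.

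If $\nu\in\Z$, then $e'=b\psi_\nu^{-2}$ with $b$ independent of $z$, and so $b\Res_z\psi_\nu^{-2}=0$. The residue is $1$ for $\nu=0$ and $s_p$ for $\nu=p$. The operator $s_p$ is injective on $M$, because its kernel is stable under all $I(n)$ and does not meet $M^{\tp}$. Hence $e'=0$ again. In all cases $u=\psi_\nu'/\psi_\nu$ has at most a simple pole on $Y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
By Lemma~\ref{ric}(ii), a nonzero $\WW$-submodule contains some $0\ne v\in M^{\tp}$. By part (i) it contains $Av$, where $A=\C[I(n):n\in\Z]$. Hence it contains $U(\mathrm{Vir})Av=M$.
\end{proof}

Now let $m>0$. Modulo the $I(n)$ with $n>m$, formula \eqref{miura} gives $W(n)=0$ for $n>2m$, and
\begin{equation}\label{tri}
W(2m)=I(m)^2,\qquad W(2m-i)\in2I(m)I(m-i)+\C[I(m-i+1),\dots,I(m)]\quad(i>0).
\end{equation}
Write $j=I(m)$ and $w=W(2m)$. Put $A_{\HH}=\C[I(n):n\le m][j^{-1}]$ and $A_{\WW}=\C[W(n):n\le2m][w^{-1}]$. Then \eqref{tri} shows that
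\begin{equation}\label{quad}
A_{\HH}=A_{\WW}\oplus A_{\WW}\,j,\qquad j^2=w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
Let $Y=M^{\tp}$. By Lemmas \ref{nil} and \ref{K}, $M=\Ind Y$ and $Y$ is an irreducible $\PP_{\HH}$-module. On $Y$ we have $[L(k),j]=-m\delta_{k,0}\,j$ for $k\ge0$. So $jY$ is a nonzero submodule, and $j$ is bijective on $Y$.

Let $B$ be the algebra of operators on $Y$ generated by $\PP_{\WW}$. It is normalized by $j$, and so is $B'=B[w^{-1}]=\bigcup_kw^{-k}B$. By \eqref{quad}, $Y$ is irreducible over $B'+B'j$.

\emph{The $B'$-module $Y$.} Let $Y_1$ be any proper nonzero $B'$-submodule. Both $Y_1\cap jY_1$ and $Y_1+jY_1$ are $j$-stable, so $Y=Y_1\oplus jY_1$. The same applies to every nonzero submodule of $Y_1$, so $Y_1$ and $jY_1$ are irreducible. The involution $\tau$ with these two eigenspaces shows that $M$ is symmetric. Conversely, if $M$ is symmetric, the eigenspaces of its involution are proper nonzero $B'$-submodules.

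In the symmetric case, a $B'$-endomorphism $f$ of $Y$ is the sum of $\frac12(f+jfj^{-1})$ and $\frac12(f-jfj^{-1})$. The first is a scalar and the second is a multiple of $\tau$. So the endomorphism algebra has dimension two, and $Y_1\not\cong jY_1$.

Still in this case, $\tilde u=\tau u\tau$ arises from $u$ by the automorphism $j\mapsto-j$ of \eqref{quad}. It satisfies $\tilde u'+\tilde u^2=T$ and has the same residue $(1+\nu)/2$ as $u$. The series $u-\tilde u=c^{-1}jz^{-m-1}+\cdots$ is invertible, and
\[
u+\tilde u=-(u-\tilde u)'/(u-\tilde u).
\]
Taking residues gives $\nu=m$.

\emph{The $\WW$-module $M$.} Since $U(\WW)wv=\Ind(Bwv)$, condition \eqref{test} says that $Bv=wBv$, that is, $Bv=B'v$. Suppose it holds for one $v\neq0$. Then $Y=Bv+Bjv$ is finitely generated over $B$. For any $v_1\in Y$, the direct summand $B'v_1$ is then finitely generated over $B$ as well. It is the increasing union of the $w^{-k}Bv_1$, so it equals one of them. Multiplying by $w^k$ gives $B'v_1=Bv_1$.

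Thus \eqref{test} holds for all $v$, and every $B$-submodule of $Y$ is a $B'$-submodule. Apply Lemma~\ref{K} to $\WW$ with $d=2m$. It shows that the $\WW$-submodules of $M$ are the modules $\Ind Y'$ for $B'$-submodules $Y'\subset Y$, and that $\Ind Y'$ has top $Y'$. This proves the two assertions that assume \eqref{test}.

Suppose that \eqref{test} fails. By Lemma~\ref{K}(ii), every nonzero $\WW$-submodule contains some $0\neq v\in Y$. It then properly contains $U(\WW)wv\neq0$, so it is not irreducible.

Finally, suppose that $I(m)$ has an eigenvalue $a$. Then $a\neq0$, the eigenspace meets $Y$, and \eqref{test} holds for an eigenvector in $Y$. By Lemma~\ref{nil}, $I(m)-a$ is locally nilpotent, so $-a$ is not an eigenvalue. Hence $M$ is not symmetric.
\end{proof}

In particular, an irreducible Whittaker module whose character is nonzero on some $I(n)$, $n>0$, is irreducible over $W(2,2)$. The other two possibilities occur as well.

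\begin{Example}\label{ex1}
Let $\varepsilon\in\{0,1\}$ and $V=\C[j^{\pm1},\ell]$. Put
\begin{gather*}
I(1)=j,\qquad I(0)=2c,\qquad I(-1)=j^{-1}-j\partial_\ell,\\
L(0)=-j\partial_j-2\ell\partial_\ell+\varepsilon j^{-2},\qquad L(2)=\ell,
\end{gather*}
and let the other generators of positive index act by zero. This defines a module for the subalgebra spanned by the $L(k)$, $k\geq0$, the $I(n)$, $n\geq-1$, and the centre. It is irreducible. Indeed, $1-jI(-1)=j^2\partial_\ell$ lowers the degree in $\ell$, and on $\C[j^{\pm1}]$ we have the operators $j^{\pm1}$ and $j\partial_j$.

Induce to the $\PP_{\HH}$-module $Y=\C[I(-2),I(-3),\dots]\otimes V$. If $I(-n)$ is the last variable occurring in $v\in Y$, then $L(n+1)v=nj\,\partial v/\partial I(-n)$. So $Y$ is irreducible. By Lemma~\ref{K}, $M=\Ind Y$ is irreducible of depth one with top $Y$.

By \eqref{tri}, $Y=\C[W(-1),W(-2),\dots]\otimes V$. On $V$ we have $W(2)=j^2$, $W(1)=0$ and $W(0)=2-2j^2\partial_\ell$. If $\varepsilon=0$, then $B\cdot1\subset\C[W(-1),\dots]\otimes\C[j^2,\ell]$. So \eqref{test} fails, and $M$ has no irreducible $\WW$-submodule. If $\varepsilon=1$, then $(L(0)+2)W(2)\cdot1=1$, while $B\cdot1\subset\C[W(-1),\dots]\otimes\C[j^{\pm2},\ell]\neq Y$. So $M$ is a direct sum of two irreducible $\WW$-modules.
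\end{Example}

\section{Resonant modules and $\sll$}\label{s4}

Fix $p\in\N$ and $\nu\in\{p,-p\}$, and put $\Sigma=\N\setminus\{p\}$. Let $\pp$ be the ideal of $\C[W(n):n\in\Z]$ generated by $s_p$ and the elements \eqref{Wtop}. By \eqref{sp}, the quotient by $\pp$ is
\[
\OO=\C[T_n:n\in\Sigma],
\]
which we also view as a subalgebra of $U(\WW)$. For a $\WW$-module $X$, let $X^{\pp}$ be the subspace killed by $\pp$. We first construct operators on $X^{\pp}$.

Over $\OO$ the series $\psi_p^{-2}$ has a primitive, which we take without constant term. So $\psi''=T\psi$ has the second solution $\psi_{-p}=-p\,\psi_p\int\psi_p^{-2}$. Put
\[
\chi=\psi_{-\nu},\qquad\gamma=\psi_\nu/\psi_{-\nu}\in z^\nu(1+z\OO[[z]]),\qquad\text{so that}\qquad\gamma'=\nu\chi^{-2}.
\]
These series are homogeneous for $\deg T_n=n$, $\deg z=-1$. We also set $\deg L(k)=-k$.

For $\xi=\sum_k\xi_{(k)}z^{k+1}\in\OO((z))$, the sum $L_\xi=\sum_k\xi_{(k)}L(k)$ is an operator on every $\WW$-module. Call $\xi$ \emph{admissible} if $\Lambda(\xi)=\delta_\xi T$ in $\OO((z))$ for a derivation $\delta_\xi$ of $\OO$. In that case \eqref{rel} gives $[L_\xi,a]=\delta_\xi(a\bmod\pp)$ on $X^{\pp}$, for every polynomial $a$ in the $W(n)$. In particular $L_\xi$ preserves $X^{\pp}$. We put $\nabla_\xi=\delta_\xi-\xi\partial_z$, a derivation of $\OO((z))$.

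\begin{Lemma}\label{fields}
Let $\partial_n=\partial/\partial T_n$.
\begin{enumerate}
\item[(i)] The series $\xi_n=\partial_n\gamma/\gamma'$, $n\in\Sigma$, and $\eta_i=-\gamma^i/\gamma'$, $i=0,1,2$, are admissible, with
\[
\delta_{\xi_n}=\partial_n,\quad\nabla_{\xi_n}\gamma=0,\qquad\delta_{\eta_i}=0,\quad\nabla_{\eta_i}\gamma=\gamma^i.
\]
\item[(ii)] The $\xi_n$ and the two $\eta_i$ lying in $z\OO[[z]]$ form a topological $\OO$-basis of $z\OO[[z]]$. Every element of $z\OO[[z]]$ is admissible.
\item[(iii)] For admissible $\xi,\eta$, define $\zeta$ by $[\nabla_\xi,\nabla_\eta]=[\delta_\xi,\delta_\eta]-\zeta\partial_z$. Then $[L_\xi,L_\eta]=L_\zeta+g$ on $X^{\pp}$, where $g\in\OO$ does not depend on $X$. If $\xi$ and $\eta$ are homogeneous, then $g$ is homogeneous of degree $\deg L_\xi+\deg L_\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\xi=\xi_n$. From $\partial_n\gamma=\xi\gamma'$ and $\gamma'=\nu\chi^{-2}$ we get $\partial_n\chi=\xi\chi'-\frac12\xi'\chi$. Using $\chi''=T\chi$, we find
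\[
(\partial_nT)\chi=(\partial_n\chi)''-T\partial_n\chi=\Lambda(\xi)\chi.
\]
Each $\eta_i$ is a product of two solutions of $\psi''=T\psi$, so $\Lambda(\eta_i)=0$.

(ii) By homogeneity $\xi_n\in z^{n+1}\OO[[z]]$, and its coefficient at $z^{n+1}$ is a scalar. This scalar is nonzero because $\Lambda(\xi_n)=z^{n-2}+\cdots$. The $\eta_i$ begin with nonzero scalar multiples of $z^{1-p}$, $z$ and $z^{1+p}$. This proves the first claim. The second follows because $\Lambda$ is $\OO$-linear and continuous, and any sum $\sum a_n\partial_n$ is a derivation of $\OO$.

(iii) We have $\zeta=\delta_\xi\eta-\delta_\eta\xi+\xi'\eta-\xi\eta'$. For $v\in X^{\pp}$,
\[
[L_\xi,L_\eta]v=\sum_l\big([L_\xi,\eta_{(l)}]-[L_\eta,\xi_{(l)}]\big)L(l)v+\sum_{k,l}\xi_{(k)}\eta_{(l)}[L(k),L(l)]v .
\]
The second sum is $L_{\xi'\eta-\xi\eta'}v+\frac{c_L}{12}\sum_k(k^3-k)\xi_{(k)}\eta_{(-k)}v$. For $l\geq0$ we have $L(l)v\in X^{\pp}$ by (ii), so $[L_\xi,\eta_{(l)}]$ acts on this vector as $\delta_\xi\eta_{(l)}$.

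Only finitely many $l<0$ occur. For such $l$, the vector $L(l)v$ is killed by all $W(n)$ with $n>-l$. So $[L_\xi,\eta_{(l)}]$ acts on it as a polynomial $\delta_\xi\eta_{(l)}+a$, where $a\in\pp$ is independent of $X$ and $v$. Now $aL(l)v=[a,L(l)]v$, and $[a,L(l)]$ acts on $v$ through its image in $\OO$. The terms $[L_\eta,\xi_{(l)}]$ are treated in the same way. All steps respect degrees.
\end{proof}

Let $R$ be the Weyl algebra generated by $\OO$ and commuting elements $D_n$, $n\in\Sigma$, with $[D_n,a]=\partial_na$. Let $\sll$ have the basis $J_0,J_1,J_2$ with $[J_i,J_k]=(k-i)J_{i+k-1}$, and put $\EE=R\otimes U(\sll)$. An $R$-module is \emph{smooth} if each vector is killed by almost all $D_n$.

The operator $L_{\eta_i}$ has degree $(1-i)\nu$. We write $J_+$ for the one of $J_0,J_2$ corresponding to degree $p$, and $J_-$ for the other. Put $\mathfrak b=\C J_1+\C J_-$.

\begin{Proposition}\label{red}
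There are $g_i\in\OO$ such that $D_n=L_{\xi_n}$ and $J_i=L_{\eta_i}+g_i$ make $X^{\pp}$ a smooth $\EE$-module, for every $\WW$-module $X$. Moreover:
\begin{enumerate}
\item[(i)] If $X$ is generated by an $\EE$-submodule $Y\subset X^{\pp}$, then $X=U_\Sigma\otimes Y$ and $X^{\pp}=Y$. The map $Y'\mapsto U_\Sigma Y'$ is an isomorphism from the lattice of $\EE$-submodules of $Y$ to the lattice of $\WW$-submodules of $X$.
\item[(ii)] Every smooth $\EE$-module $Y$ arises in this way. The module $X$ is unique up to an isomorphism which is the identity on $Y$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A derivation $\delta-\zeta\partial_z$ is determined by its values on $\OO$ and on $\gamma$. By Lemma~\ref{fields}(i), the $\nabla_{\xi_n}$ and $\nabla_{\eta_i}$ therefore satisfy the relations of the $D_n$ and $J_i$. Start with $g_i=0$. By Lemma~\ref{fields}(iii), the operators satisfy these relations up to homogeneous elements of $\OO$. Errors of negative degree vanish. This leaves the brackets $[D_n,J_+]$, $[J_0,J_2]$ and $[J_1,J_+]$.

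The algebra $\OO$ acts faithfully on any nonzero $X^{\pp}$, since the annihilator is an ideal stable under all $\partial_n$. Put $f_n=[D_n,J_+]\in\OO$; it has degree $p-n$. The Jacobi identity gives $\partial_kf_n=\partial_nf_k$. Hence $f_n=\partial_nf$ for $f=\frac1p\sum nT_nf_n$, and we replace $J_+$ by $J_+-f$. Next, $[J_0,J_2]-2J_1$ is a scalar, which we absorb into $J_1$. The error in $[J_1,J_+]$ now has degree $p$ and commutes with all $D_n$, so it is zero.

(i) By Lemma~\ref{fields}(ii), $Y$ is a $\PP_{\WW}$-submodule. Since $J_+$ preserves $Y$ and begins with $-\nu^{-1}L(-p)$, we have
\[
L(-p)Y\subset Y+\sum_{0<k<p}L(-k)Y.
\]
Induction on the length of a monomial, and then on its number of factors $L(-p)$, gives $X=U_{\N}Y=U_\Sigma Y$. Now apply Lemma~\ref{K} with $a_n=W(n)$. Here $\kappa_n=2nc^2(p^2-n^2)$ is a nonzero scalar for $n\in\Sigma$.

(ii) First let $Y$ be any smooth $R\otimes U(\mathfrak b)$-module. Assign to the basis elements in Lemma~\ref{fields}(ii) the operators $D_n$ and $J_i-g_i$. This extends $\OO$-linearly and continuously to a map $\rho\colon z\OO[[z]]\to\operatorname{End}Y$. On the basis, $\rho$ and $\nabla$ satisfy the same commutation relations, among themselves and with $\OO$. By the Leibniz rule,
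\[
[\rho(\xi),a]=\delta_\xi a,\qquad[\rho(\xi),\rho(\eta)]=\rho(\zeta)
\]
for all $\xi,\eta\in z\OO[[z]]$ and $a\in\OO$. Thus $L(k)=\rho(z^{k+1})$ makes $Y$ a smooth $\PP_{\WW}$-module killed by $\pp$, on which $L_\xi=\rho(\xi)$.

The subspace $\sum_iJ_+^iY$ of $\Ind Y$ is an $\EE$-submodule which generates $\Ind Y$. By (i) it equals $(\Ind Y)^{\pp}$. Also $J_+^iv=(-\nu)^{-i}L(-p)^iv$ modulo the spaces $L(-\alpha)Y$ with $|\alpha|<ip$. Therefore
\begin{equation}\label{ind}
(\Ind Y)^{\pp}=U(\sll)\otimes_{U(\mathfrak b)}Y.
\end{equation}
If $Y$ is an $\EE$-module, let $Y'$ be the kernel of the multiplication map from \eqref{ind} onto $Y$. By (i), the module $\Ind Y/U_\Sigma Y'$ has the required property. For any other such $X$, the natural surjection $\Ind Y\to X$ restricts to the multiplication map. So its kernel is $U_\Sigma Y'$.
\end{proof}

The action of $\HH$ amounts to one more operator.

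\begin{Lemma}\label{t}
Let $M$ be an $\HH$-module of type $\nu$. There is an operator $t$ on $M^{\pp}$ such that
\begin{equation}\label{u}
u=\frac{\chi'}{\chi}+\frac{\gamma'}{\gamma-t},\qquad[R,t]=0,\qquad[J_i,t]=t^i.
\end{equation}
It is locally nilpotent if $\nu>0$. An $\OO$-submodule of $M^{\pp}$ is stable under all $I(n)$ if and only if it is stable under $t$.
\end{Lemma}

\begin{proof}
Consider the series $\phi=u-\chi'/\chi=u+\gamma''/2\gamma'$ on $M^{\pp}$. Its residue is $\nu$ and its lower coefficients are locally nilpotent, so it is invertible. Put $t=\gamma-\gamma'/\phi$. The equation $u'+u^2=T$ is equivalent to $\phi'=-\phi^2+\phi\gamma''/\gamma'$, and hence to $t'=0$. So $t$ is an operator. If $\nu>0$, then modulo nilpotents $\gamma-\gamma'/\phi$ contains only positive powers of $z$, so $t$ is locally nilpotent. The last assertion follows from the formulas for $t$ and $u$.

Let $\xi$ be one of the $\xi_n$, $\eta_i$. The operator $\ad L_\xi$ is a derivation of the ring of series on $M^{\pp}$, since $[L_\xi,a]v$ depends only on the values of $a$ at $v$ and $L_\xi v$. So $\nabla=\ad L_\xi-\xi\partial_z$ extends $\nabla_\xi$. We have $\nabla\gamma=f(\gamma)$, where the polynomial $f(x)$ is $0$ or $x^i$. Let dots denote derivatives of $f$. From \eqref{rel} and $\nabla\partial_z=\partial_z\nabla+\xi'\partial_z$ we get
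\[
\nabla u=\xi'u-\tfrac12\xi'',\qquad\nabla(\gamma')=(\dot f(\gamma)+\xi')\gamma',\qquad\nabla\phi=\xi'\phi+\tfrac12\ddot f(\gamma)\gamma'.
\]
Consequently
\[
[L_\xi,t]=\nabla t=f(\gamma)+\dot f(\gamma)(t-\gamma)+\tfrac12\ddot f(\gamma)(t-\gamma)^2=f(t).\qedhere
\]
\end{proof}

Let $\EE[t]$ be the algebra generated by $\EE$ and $t$, subject to the commutation relations in \eqref{u}.

\begin{Theorem}\label{class}
Let $N$ be a smooth $\EE[t]$-module, on which $t$ is locally nilpotent if $\nu>0$. Up to isomorphism there is a unique $\HH$-module $M$ of type $\nu$ with $M^{\pp}=N$ and $M=U(\WW)N$. The irreducible $N$ correspond exactly to the irreducible resonant modules $M$ with $I(0)=(1+\nu)c$. The lattice of $\WW$-submodules of $M$ is isomorphic to the lattice of $\EE$-submodules of $N$.
\end{Theorem}

\begin{proof}
Put $Y=N$ if $\nu<0$, and $Y=\Ker t$ if $\nu>0$. In the second case $N=\C[J_0]\otimes Y$, because $[J_0,t]=1$. In both cases $Y$ is stable under $R$, $\mathfrak b$ and $t$. It is thus a $\PP_{\WW}$-module, as in the proof of Proposition~\ref{red}.

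Define $u$ on $Y$ by \eqref{u}. It has at most a simple pole, with residue $(1+\nu)/2$. The computations in Lemma~\ref{t} are reversible. They give $u'+u^2=T$, and $[L_\xi,u]=(\xi u-\frac12\xi')'$ for $\xi$ in the basis of Lemma~\ref{fields}(ii). By linearity and continuity the latter holds for all $\xi\in z\OO[[z]]$. So $Y$ is a $\PP_{\HH}$-module, and $\Ind Y$ is an $\HH$-module of type $\nu$.

The multiplication map from \eqref{ind} onto $N$ commutes with $t$, since it does so on $Y$ and $[J_i,t]=t^i$ on both sides. Its kernel $Y'$ is therefore stable under all $I(n)$. Hence $U_\Sigma Y'=U(\mathrm{Vir})Y'$ is an $\HH$-submodule, and we take $M=\Ind Y/U_\Sigma Y'$.

For uniqueness, the isomorphism in Proposition~\ref{red}(ii) commutes with the $I(n)$ on $N$, and hence on $U(\mathrm{Vir})N=M$. The statement on lattices is Proposition~\ref{red}(i). By Lemma~\ref{t}, the $\HH$-submodules correspond to the $\EE[t]$-submodules. So $M$ is irreducible if and only if $N$ is. In that case $M^{\pp}$ meets $M^{\tp}$, and $M$ is resonant by Lemma~\ref{ric}(i).

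Conversely, let $M$ be irreducible and resonant. If $\nu=p$, then $M^{\pp}\neq0$ by Lemma~\ref{ric}(i). If $\nu=-p$, then on $M^{\tp}$ the series $\psi=\exp\int u=z^{(1-p)/2}(1+\cdots)$ solves $\psi''=T\psi$. Its Wronskian with $\psi_p$ gives $(\psi/\psi_p)'=-p\psi_p^{-2}$. Thus $s_p$ vanishes on $M^{\tp}$, and again $M^{\pp}\neq0$. Since $M^{\pp}$ is stable under all $I(n)$, we get $M=U(\mathrm{Vir})M^{\pp}$.
\end{proof}

The subspace $N$ of the introduction is $M^{\pp}$, and the operators are
\[
\partial=J_0,\qquad\theta=t\partial,\qquad K=J_1-\theta,\qquad Q=J_2-2tJ_1+t^2J_0 .
\]
The relations give $[\partial,t]=1$ and $[K,Q]=Q$, and show that $K$ and $Q$ commute with $t$ and $\partial$. Therefore
\begin{equation}\label{factor}
\EE[t]=R\otimes\DD\otimes U(\C K+\C Q).
\end{equation}
On an irreducible $N$ the kernel and image of $Q$ are submodules, so $Q$ is zero or bijective. If $Q=0$, then $K$ is a scalar $-\lambda/2$, the module $N$ is irreducible over $R\otimes\DD$, and
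\begin{equation}\label{J}
J_0=\partial,\qquad J_1=\theta-\lambda/2,\qquad J_2=t(\theta-\lambda)=(\theta-\lambda-1)t.
\end{equation}

Recall that $F$ is generated by $R$, $\theta$ and $\partial$. Since $F\partial=\partial F$, a number $a$ is an exponent if and only if $\theta-a$ fails to be surjective on $Fv/\partial Fv$ for some $v$.

We need generic freeness \cite{Q}: if $R_0$ is a Weyl algebra in finitely many variables and $G$ is a finitely generated $R_0[\theta]$-module, then $G[g^{-1}]$ is free over $\C[\theta,g^{-1}]$ for some $0\neq g\in\C[\theta]$. In particular, either $G$ is $\C[\theta]$-torsion, or $\theta-a$ is injective and not surjective on $G$ for almost all $a$.

\begin{Proposition}\label{exp}
Let $N$ be an irreducible smooth $R\otimes\DD$-module, and let $\sll$ act by \eqref{J}. Any two nonzero $\EE$-submodules of $N$ intersect nontrivially. The $\EE$-module $N$ is reducible if and only if $\lambda$ and $\lambda+1$ are both exponents.
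\end{Proposition}

\begin{proof}
Suppose that $\partial$ is not injective. Then it is locally nilpotent, and $N=\Ker\partial\otimes\C[t]$ with $\Ker\partial$ irreducible over $R$. The exponents are the non-negative integers. The $\EE$-submodules correspond to the $\sll$-submodules of $\C[t]$. Every nonzero one contains $1$, and a proper nonzero one exists exactly when $\lambda\in\Z_{\geq0}$. This settles the case.

From now on $\partial$ is injective. Let $Y\neq0$ be an $\EE$-submodule. The vectors $v$ with $\partial^kv\in Y$ for some $k$ form an $R\otimes\DD$-submodule, because $\partial^{k+1}t=(\theta+k+1)\partial^k$. This submodule is $N$, which proves the first assertion.

Replacing $v$ by $\partial v$ shows that if $a$ is an exponent, so is $a-1$. Put $\mu=\lambda+1$. It remains to show that $N$ is irreducible over $\EE$ if and only if $\mu$ is not an exponent.

Suppose that $\mu$ is not an exponent, and let $x\in Y$. The vector $v=tx$ satisfies
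\[
\partial v=(\theta+1)x\in Y,\qquad(\theta-\mu)v=J_2x\in Y.
\]
Hence $v\in Y$. So $Y$ is stable under $t$, and $Y=N$.

Conversely, let $N$ be irreducible over $\EE$ and let $0\ne v\in N$. Choose $k$ with $D_nv=0$ for $n>k$. These $D_n$ are locally nilpotent on $N$. So $N$ is the tensor product of their common kernel with $\C[T_n:n\in\Sigma,\ n>k]$. Passing to this kernel, we may assume that $R$ has finitely many variables.

Grade $\DD=\bigoplus\DD^l$ by $\deg t=1$, $\deg\partial=-1$, and put
\[
N_i=\sum_{l\leq i}R\DD^lv,\qquad G_i=N_i/N_{i-1}.
\]
Then $G_0=Fv/\partial Fv$, and we must show that $\theta-\mu$ is surjective on it. Each $N_i$ is a nonzero $F$-submodule, so $N=\sum_lJ_2^lN_i$. By \eqref{J},
\begin{equation}\label{surj}
\theta-\mu\ \text{ is surjective on }N/N_i\text{ for every }i.
\end{equation}

The map $t\colon G_i\to G_{i+1}$ is surjective for $i\geq0$. Since $G_0$ is a Noetherian $R[\theta]$-module, this map is bijective for all $i\geq i_0$, for some $i_0\ge0$. Suppose that $G_{i_0}$ is not $\C[\theta]$-torsion. By generic freeness and $\theta t=t(\theta+1)$, there is $i_1$ such that $\theta-\mu$ is injective and not surjective on every $G_i$ with $i\geq i_1$. It is then injective on $N/N_{i_1}$, and so it is not surjective on $N/N_{i_1-1}$. This contradicts \eqref{surj}.

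So $G_{i_0}$ is torsion. As $\partial^it^i=(\theta+1)\cdots(\theta+i)$, the cyclic module $G_0$ is killed by a polynomial $b(\theta)\neq0$. Then $b(\theta-i)G_i=0$ for all $i\geq0$, and $\theta$ is locally finite on $N/N_{-1}$. Only finitely many $i$ satisfy $b(\mu-i)=0$. Hence the generalized $\mu$-eigenspace in $N/N_{-1}$ is killed by a power of $\theta-\mu$. By \eqref{surj} it is zero. Thus $\theta-\mu$ is bijective on $G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(3)]
For $Q=0$, combine Theorem~\ref{class} and Proposition~\ref{exp}. In general, the Casimir element of $\sll$ is
\[
\Omega=J_1^2-J_1-J_2J_0=K^2-K-Q\partial,
\]
so $[t,\Omega]=Q$ and $[t,Q]=0$. If $M$ has finite length over $\WW$, then $N$ has finite length over $\EE$. Hence $f(\Omega)=0$ on $N$ for a monic polynomial $f$ of some degree $d$. Applying $(\ad t)^d$ gives $d!\,Q^d=0$, so $Q=0$.
\end{proof}

\begin{Remark}\label{hw}
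Let $M=L^{\HH}(h,(1+\nu)c)$ with $\nu=\pm p$. It is resonant, since for $\nu=p$ the polynomial $S_p$ gives a singular vector in the Verma module \cite{AR1}. The operator $Q$ has degree $-\nu\ne0$, so it is not bijective and must vanish. For $\nu=-p$ we get $N=\OO\otimes\C[t]$, with exponents $\Z_{\geq0}$. For $\nu=p$ we get $N=\OO\otimes\C[\partial]$, with exponents $\Z_{<0}$. The second factors are a dual Verma module and a Verma module for $\sll$. This explains why the reducible restrictions in \cite{AR2} are non-split of length two.

Evaluating $J_1$ on the highest weight vector shows that $\lambda-2h/\nu$ does not depend on $h$. Comparison with \cite{AR2} then gives $\lambda+1=\mp r$ for $h=h_{p,r}$ and $\nu=\pm p$.
\end{Remark}

\begin{Example}\label{ex2}
Take $\nu=-p$. By \eqref{factor}, the space $N=\OO\otimes\C[t]\otimes\C[K]$ with $Qf(K)=f(K-1)$ is an irreducible $\EE[t]$-module. It gives a resonant module of infinite length over $\WW$.

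For finite lengths, write $\DD=\C\langle y,\partial_y\rangle$ with $\partial=y$ and $t=-\partial_y$. Let $k\geq1$ and $\lambda\notin\Z$. The $\DD$-module $E=\DD/\DD(\partial_y^k-y)$ is free of rank $k$ over $\C[y]$. It is irreducible, being a twist of $\DD/\DD y$ by an automorphism. Put
\[
V=y^{-\lambda-1}E[y^{-1}].
\]
A nonzero $\DD$-submodule of $V$ localizes to $V$, so it contains $y^{n-\lambda-1}E$ for some $n\in\Z$. As $\lambda\notin\Z$, applying $\partial_y$ allows us to lower $n$ indefinitely. So $V$ is irreducible. Let $M$ be the resonant module given by $N=\OO\otimes V$, $Q=0$, $K=-\lambda/2$.

Conjugation by $y^{-\lambda-1}$ turns the operators \eqref{J} into the same operators with $-\lambda-2$ in place of $\lambda$, now acting on $E[y^{-1}]$. The composition factors of this $\DD$-module are $E$ and $k$ copies of $\C[t]$. Their exponents are integers. For $E$ this holds because a nonzero subspace stable under $y$ and $\theta$ contains some $y^nE$, and $\theta$ has integral eigenvalues on $E/y^nE$. By Proposition~\ref{exp}, each factor tensored with $\OO$ is irreducible over $\EE$. Hence $M$ is indecomposable of length $k+1$ over $W(2,2)$.
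\end{Example}

Examples \ref{ex1} and \ref{ex2}, together with the highest weight and Whittaker modules, complete the proof of Theorem~\ref{main}.

\section{Realization of irreducible $W(2,2)$-modules}\label{s5}

We now run the constructions in the opposite direction.

\begin{Lemma}\label{zorn}
If an irreducible $\WW$-module $X$ embeds in an $\HH$-module $M$, then it embeds in an irreducible $\HH$-module.
\end{Lemma}

\begin{proof}
Let $M'$ be maximal among the $\HH$-submodules which meet $X$ trivially. Every nonzero $\HH$-submodule of $M/M'$ contains the image of $X$. So this image generates an irreducible $\HH$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $M$ be an irreducible $\HH$-module of depth $m$. By \eqref{miura}, $W(n)$ is locally nilpotent for $n>2m$. If $m>0$, then $W(2m)-I(m)^2$ is locally nilpotent too, so $W(2m)$ is injective. Thus every irreducible $\WW$-submodule of $M$ has depth $2m$.

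Conversely, let $X$ be an irreducible $\WW$-module of depth $2m$. By Lemma~\ref{zorn} it suffices to embed $X$ in some $\HH$-module.

Let $m>0$ and $Y=X^{\tp}$. By Lemma~\ref{K}, $X=\Ind Y$ and $Y$ is an irreducible $\PP_{\WW}$-module. As $W(2m)Y$ is a nonzero submodule, $W(2m)$ is bijective on $Y$. So $Y$ is an $A_{\WW}$-module. The derivations $\ad L(k)$, $k\geq0$, of $A_{\HH}$ extend those of $A_{\WW}$. By the Leibniz rule,
\[
\widehat Y=A_{\HH}\otimes_{A_{\WW}}Y=Y\oplus jY
\]
is a $\PP_{\HH}$-module. It is smooth because $j$ commutes with $L(k)$ for $k>0$. Now $X=\Ind Y\subset\Ind\widehat Y$.

Let $m=0$. We claim that $W(0)$ has an eigenvector in $X^{\tp}$. Otherwise the $\kappa_n$ in the last line of \eqref{table} are injective, and $X^{\tp}$ is an irreducible $\PP_{\WW}$-module. But $W(0)$ is an endomorphism of this module, hence a scalar, a contradiction. Write an eigenvalue as $c^2(\nu^2-1)$ with $\nu\notin\Z_{<0}$. Its eigenspace $Y\subset X^{\tp}$ is a $\PP_{\WW}$-submodule.

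Suppose that $\nu\notin\N$, or that $\nu=p$ and $s_p$ is injective on $Y$. The substitution \eqref{tri0} is an isomorphism of polynomial algebras which commutes with $\ad L(k)$ for $k\geq0$. It makes $Y$ a $\PP_{\HH}$-module with $I(0)=(1+\nu)c$ and $I(n)=0$ for $n>0$. By Lemma~\ref{K}(i), the $\HH$-module $\Ind Y$ has top $Y$. The natural surjection of $\WW$-modules $\Ind Y\to X$ is injective on $Y$. By Lemma~\ref{ric}(ii) it is an isomorphism.

In the remaining case $X^{\pp}\neq0$, and this subspace generates $X$. Use Section~\ref{s4} with $\nu=-p$. The space $N=\C[t]\otimes X^{\pp}$ is a smooth $\EE[t]$-module, where $J_i$ acts as $t^i\frac{d}{dt}\otimes1+1\otimes J_i$. Let $M$ be the $\HH$-module given by Theorem~\ref{class}. By Proposition~\ref{red}(ii), the $\WW$-submodule of $M$ generated by $1\otimes X^{\pp}$ is isomorphic to $X$.
\end{proof}

\begin{Remark}
Every depth $d>0$ occurs. Consider the subalgebra spanned by the $L(k)$, $k\geq1$, and the $W(n)$, $n\geq d$. Induce from its character with $W(d)\mapsto1$ and all other generators mapped to $0$, and take an irreducible quotient. For odd $d$ this gives an irreducible $W(2,2)$-module which lies in no weak $L^{\HH}(c_L,c)$-module.
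\end{Remark}

\end{document}
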